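\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{fullpage}

\title{Division Theorems and Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\noi}{\noindent}
\newcommand{\co}{{\mathcal O}}
\newcommand{\sh}{{\mathscr H}}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\di}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\loc}{{\rm loc}}

\theoremstyle{plain}
\newtheorem{m-thm}{\sc Theorem}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{defn}[thm]{\sc Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{\sc Remark}
\newtheorem*{ex}{\sc Example}

\begin{document}
\maketitle

\section{Introduction}

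Given holomorphic functions $g^1,\dots,g^p$ and $f$, one would like to find holomorphic $h_1,\dots,h_p$ of controlled size with $g\cdot h:=\sum h_jg^j=f$. Skoda \cite{s72} solved this problem with $L^2$ bounds on pseudoconvex domains. Varolin \cite{v} combined Skoda's argument with the twisted Bochner--Kodaira identity and obtained a family of division theorems, some of which reach the critical exponent that Skoda's theorem excludes.

We give a short proof of Varolin's theorem, in which the ordinary H\"ormander estimate for a line bundle is applied once. The pointwise smallest solution of $g\cdot h=f$ is $f\bar g/|g|^2$. We take the holomorphic $p$-tuple nearest to it, in a norm that charges a large price for the error $g\cdot h-f$. The normal equation of this least squares problem produces a tuple orthogonal to all holomorphic ones. H\"ormander's estimate for that tuple bounds $h$ and, at the same time, forces the error to vanish as the price increases. The computation is Proposition \ref{key}.

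Earlier proofs of the twisted theorem need more machinery. Varolin, and Ji \cite{ji} for the Koszul complex, use Skoda's functional analysis lemma together with a twisted a priori estimate for the adjoint operators. Takakura \cite{t} obtains sharp estimates by solving $\dbar$ in the kernel bundle of $g$, using its Nakano positivity and the Ohsawa--Takegoshi estimate for vector bundles. The kernel bundle approach to the untwisted theorem is that of \cite{s78,d,siu}. Other routes to Skoda-type theorems pass through $L^2$ extension \cite{o} or the positivity of direct images \cite{a}. Liu and Zhang \cite{lz} start, as we do, from a scalar H\"ormander estimate, but they convert it into an a priori inequality and then follow Skoda. The proof below involves no adjoint operator, no twisted identity and no curvature of vector bundles.

Two of our devices are borrowed. Penalizing a constraint is classical in the calculus of variations. Applying H\"ormander's estimate to a minimizer multiplied by a function is due to Berndtsson and Charpentier \cite{bc}, and it underlies Chen's short proofs of the extension theorem \cite{c11,c26}. What we believe to be new is the choice of the minimization problem and the cancellation that results from it.

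\medskip

We recall the setting of \cite{v}. A connected K\"ahler manifold $X$ is \emph{essentially Stein} if $X-V$ is Stein for some proper subvariety $V$. Line bundles are written additively. If $f$ is a section of $F+K_X$ and $e^{-\psi}$ is a metric for $F$, then $|f|^2e^{-\psi}$ is a measure on $X$.

\begin{defn}\label{triple}
A \emph{Skoda triple} $(\phi,\tau,q)$ consists of an integer $q>0$ and $C^2$ functions $\phi$ and $\tau>0$ on $[1,\infty)$ such that
\begin{equation}\label{skoda}
\tau\phi'+\tau'\ge0\quad\text{and}\quad\tau\phi''+\tau''\le0 .
\end{equation}
To it we attach the functions
\[
B=1+\frac{\tau\phi'+\tau'}{q\tau}\quad\text{and}\quad A=\frac{(\tau')^2}{-(\tau\phi''+\tau'')}\in[0,\infty],
\]
with $A=0$ wherever $\tau'=0$.
\end{defn}

(In \cite{v} the function $\tau$ is written $x+F(x)$.)

\begin{m-thm}[Varolin]\label{main}
Let $E$ and $F$ be holomorphic line bundles, with singular metrics $e^{-\eta}$ and $e^{-\psi}$, on an essentially Stein manifold $X$ of dimension $n$. Let $g^1,\dots,g^p\in H^0(X,E)$, not all zero, and put
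\[
q=\min(p-1,n),\qquad \xi=1-\log(|g|^2e^{-\eta}).
\]
Take a Skoda triple $(\phi,\tau,q)$, and evaluate $\tau$, $A$ and $B$ at $\xi$. Suppose that
\begin{equation}\label{curv}
\ddb(\psi-\eta)\ge qB\,\ddb\eta .
\end{equation}
Suppose also that $|g|^2e^{-\eta}<1$, unless $\tau$ is constant and $\phi$ is defined and satisfies \eqref{skoda} on all of $\R$. Then every $f\in H^0(X,F+K_X)$ for which the right side of \eqref{goal} is finite can be written $f=\sum h_jg^j$, with $h_j\in H^0(X,F-E+K_X)$ and
\begin{equation}\label{goal}
\int_X\frac{|h|^2e^{\phi(\xi)}e^{-(\psi-\eta)}}{(\tau+A)(|g|^2e^{-\eta})^q}
\le\int_X\frac{B}{\tau(B-1)}\,\frac{|f|^2e^{\phi(\xi)}e^{-\psi}}{(|g|^2e^{-\eta})^{q+1}} .
\end{equation}
\end{m-thm}

\begin{rmk}[Two corrections]
The 2006 preprint \cite{v} has $\psi$ in place of $\psi-\eta$ in \eqref{curv}, and $\phi''$ in place of $\tau\phi''$ in Definition \ref{triple}. Either reading makes the statement false, as we show in Section \ref{examples}.

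The first correction reflects the fact that the $h_j$ take values in $F-E+K_X$. It agrees with the normalization in \cite{je}, and changes nothing if $\eta$ is flat. The second agrees with the definition that Ji \cite{ji} quotes from the published paper. If $\tau\ge1$ and $\phi''\le0$, as in all the examples of \cite{v}, it can only decrease $A$ and so strengthen \eqref{goal}.
\end{rmk}

\begin{rmk}[Singular metrics]
Weights are locally integrable, and for constant $B$ nothing more is required. For variable $B$ the product in \eqref{curv} needs a meaning, which \cite{v} leaves open. In that case we take $\eta$ to be quasi-plurisubharmonic (locally plurisubharmonic plus smooth), so that a Borel function multiplies a form with measure coefficients. The weight $\psi$ remains arbitrary. On $Z:=\{g=0\}$ one may give $B$ any locally bounded Borel values $\ge1$.

A further convention is needed if $B$ is variable and $\xi$ is not locally bounded below on $X$, which is possible only for constant $\tau$. We then put $\xi=-\infty$ where $\eta=-\infty$, put $\xi=+\infty$ on the rest of $Z$, and define $B(\pm\infty)$ as limits. It is understood that $B\,\ddb\eta$ has locally finite mass and that the weight $\psi-\phi(\xi)$ is locally integrable.
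\end{rmk}

\tableofcontents

\section{Corollaries and counterexamples}\label{examples}

\begin{ex}
For $\alpha>1$ take $\tau=1$ and $\phi(x)=(\alpha-1)q(x-1)$. Then $A=0$ and $B=\alpha$, and Theorem \ref{main} is Skoda's theorem with its constant $\alpha/(\alpha-1)$.
\end{ex}

\begin{ex}
For $\ve>0$ take $\tau(x)=x$ and $\phi(x)=\ve\log x$, so that $A=x/\ve$ and $B=1+(1+\ve)/(qx)$. If $E$ is trivial, $\eta=0$, $|g|<1$ and $\ddb\psi\ge0$, we recover Varolin's estimate at the critical exponent,
\[
\int_X\frac{|h|^2\xi^{\ve-1}e^{-\psi}}{|g|^{2q}}\le\frac{q+1+\ve}{\ve}\int_X\frac{|f|^2\xi^{\ve}e^{-\psi}}{|g|^{2q+2}} .
\]
\end{ex}

To see that the corrections are necessary, let $X=\PP^1$, $E=\co(1)$, $F=\co(2)$ and $g=(z_0,z_1)$, so that $q=1$. The trivial bundle $F+K_X$ has a nonzero section $f$. It cannot be divided by $g$, since $F-E+K_X=\co(-1)$ has no nonzero section. In both examples below, the right side of \eqref{goal} is finite.

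\begin{ex}
Take $\tau(x)=x$, $\phi(x)=\log x$, $\eta=1+\log|g|^2$ and $\psi=2\eta$. Then $\xi=2$ and $B=2$, so $\ddb\psi=qB\,\ddb\eta$. Hence $\psi-\eta$ cannot be replaced by $\psi$ in \eqref{curv}.
\end{ex}

\begin{ex}
Take $\phi(x)=x+e^{-x}$ and $\tau(x)=x+M-2e^{-x}$, with $M$ large. Then $\tau\phi'+\tau'>0$ and $\phi''+\tau''<0$, but $B'>0$ on $[2,4]$. Let $\xi:X\to[2,4]$ be smooth and put $\eta=\xi-1+\log|g|^2$. By Stokes' theorem,
\[
\int_X(1+B)\,\ddb\eta=\int_X(1+B)\,\ddb\log|g|^2-\int_XB'(\xi)\,\ii\di\xi\wedge\dbar\xi ,
\]
which is negative if $\xi$ oscillates fast enough. Some smooth metric for $F$ then satisfies \eqref{curv}. Hence $\tau\phi''$ cannot be replaced by $\phi''$ in \eqref{skoda}.
\end{ex}

\section{Classical estimates}

\noi{\bf H\"ormander's estimate.}
For a $(1,1)$-form $\Theta\ge0$ and a $(0,1)$-form $\alpha$, let $|\alpha|^2_\Theta$ be the least $c\in[0,\infty]$ with $\ii\bar\alpha\wedge\alpha\le c\,\Theta$. This is the usual dual norm when $\Theta>0$. For $p$-tuples we add the squared norms of the components. The Cauchy--Schwarz inequality gives
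\begin{equation}\label{split}
|\alpha_1+\alpha_2|^2_{\Theta_1+\Theta_2}\le|\alpha_1|^2_{\Theta_1}+|\alpha_2|^2_{\Theta_2}.
\end{equation}
We quote H\"ormander's theorem \cite{h} in Demailly's version for singular weights \cite[Th\'eor\`eme 5.1]{d}.

\begin{thm}\label{horm}
Let $e^{-\Phi}$ be a singular metric for a holomorphic line bundle $L$ on a Stein manifold $\Omega$. Suppose that $\ddb\Phi\ge\Theta\ge0$, where $\Theta$ has $L^1_\loc$ coefficients. If $\alpha$ is a $\dbar$-closed $(0,1)$-form with values in $L+K_\Omega$ and $L^2_\loc$ coefficients, then $\dbar w=\alpha$ has a solution with
\[
\int_\Omega|w|^2e^{-\Phi}\le\int_\Omega|\alpha|^2_\Theta e^{-\Phi},
\]
provided the right side is finite.
\end{thm}

Suppose that $v\in L^2(e^{-\Phi})$ is orthogonal to the holomorphic sections and that $\dbar v\in L^2_\loc$. Then $v$ is the smallest solution of $\dbar w=\dbar v$, and therefore
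\begin{equation}\label{poincare}
\int_\Omega|v|^2e^{-\Phi}\le\int_\Omega|\dbar v|^2_\Theta e^{-\Phi}.
\end{equation}
The same holds for $p$-tuples, by summing over the components.

\medskip

\noi{\bf A rank count.}
On $X-Z$ put
\[
\gamma=\bar g/|g|^2\quad\text{and}\quad\omega_g=\ddb\log|g|^2 .
\]
Thus $\gamma$ is a $p$-tuple of smooth sections of $-E$, and $g\cdot\gamma=1$. The next lemma is a dual form of Skoda's inequality; compare \cite{lz,je}.

\begin{lem}\label{rank}
$|\dbar\gamma|^2_{\omega_g}\le q|\gamma|^2$.
\end{lem}

\begin{proof}
Fix a point. After a constant unitary change of the $g^j$ and a choice of frame for $E$, we have $g^1\equiv1$ near the point and $g^2=\dots=g^p=0$ at it. After a further unitary change of $g^2,\dots,g^p$, at most $q$ of the $dg^j$ are nonzero at the point. There $|\gamma|=1$, $\dbar\gamma_j=\overline{dg^j}$ and $\omega_g=\ii\sum dg^j\wedge\overline{dg^j}$. So each nonzero $\dbar\gamma_j$ has norm at most $1$.
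\end{proof}

\noi{\bf The chain rule.}
The following standard fact is needed only when $\eta$ is not smooth.

\begin{lem}\label{chain}
Let $w$ be quasi-plurisubharmonic, and let $\chi$ be a concave $C^1$ function with bounded derivative on a closed interval containing the finite values of $w$. Then $\ddb\chi(w)\le\chi'(w)\,\ddb w$. If $w$ is locally bounded and $\chi$ is $C^2$, then $w\in W^{1,2}_\loc$ and
\[
\ddb\chi(w)=\chi'(w)\,\ddb w+\chi''(w)\,\ii\di w\wedge\dbar w .
\]
\end{lem}

\begin{proof}
Locally let $w_j=w*\kappa_j$, with radial mollifiers $\kappa_j$. For a test function $\zeta$ we have, coefficient by coefficient,
\[
\int\zeta\chi'(w_j)\,\di\dbar w_j=\int\big[(\zeta\chi'(w_j))*\kappa_j\big]\,\di\dbar w .
\]
At any point $x$, the supremum of $w_j$ on the support of $\kappa_j(x-\cdot)$ and the mean of $w_j$ against this kernel both tend to $w(x)$. Hence the bracket tends boundedly to $\zeta\chi'(w)$ at every point, and $\chi'(w_j)\di\dbar w_j\to\chi'(w)\di\dbar w$. Now pass to the limit in the two assertions for $w_j$. For the second, recall that locally bounded subharmonic functions lie in $W^{1,2}_\loc$, so that $w_j\to w$ in that space.
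\end{proof}

\section{The least squares estimate}

Let $\Omega\subset X-Z$ be a Stein open set and $f\in H^0(\Omega,F+K_X)$. For a $p$-tuple $h$ of holomorphic sections of $F-E+K_X$ write
\[
\lambda=g\cdot h-f,\qquad r=\lambda\gamma,\qquad u=h-(f+\lambda)\gamma .
\]
Since $g\cdot u=0$, the tuple $u$ is pointwise orthogonal to $\gamma$. Thus $h-f\gamma=u+r$ is an orthogonal splitting, and $h$ solves the division problem exactly when $r=0$.

\begin{prop}\label{key}
Let $e^{-\Phi}$ be a singular metric for $F-E$ on $\Omega$. Let $B>1$ and $0\le\theta\le1$ be measurable functions, and let $\rho\in W^{1,2}_\loc(\Omega)$ satisfy $c\le\rho\le t$ for constants $c,t>0$. Assume that, for some $(1,1)$-form $\Theta\ge0$ with $L^1_\loc$ coefficients,
\[
\ddb\Phi\ge\Theta+qB\,\omega_g\quad\text{and}\quad|\dbar\rho|^2_\Theta\le\theta\rho^2 .
\]
If $f\gamma\in L^2(e^{-\Phi})$, then there is a holomorphic $h$ on $\Omega$ with
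\begin{equation}\label{est}
\int_\Omega\big((1-\theta)\rho^2|u|^2+t\rho|r|^2\big)e^{-\Phi}\le\int_\Omega\frac{\rho^2|f\gamma|^2}{B-1}\,e^{-\Phi}.
\end{equation}
\end{prop}

\begin{proof}
The holomorphic tuples form a closed subspace $\sh$ of $L^2(e^{-\Phi})^p$. The expression
\[
\int_\Omega\big(\rho|u|^2+t|r|^2\big)e^{-\Phi}
\]
is the squared distance from $h$ to $f\gamma$ in an equivalent Hilbert norm, so it has a minimizer $h\in\sh$. The normal equation says that
\[
v:=\rho u+tr\quad\text{is orthogonal to $\sh$ in }L^2(e^{-\Phi})^p .
\]
Since $h$, $f$ and $\lambda$ are holomorphic,
\[
\dbar v=u\,\dbar\rho+\big((t-\rho)\lambda-\rho f\big)\dbar\gamma .
\]
By \eqref{split}, Lemma \ref{rank} and the Cauchy--Schwarz inequality,
\begin{align*}
|\dbar v|^2_{\Theta+qB\omega_g}
&\le\theta\rho^2|u|^2+\frac1B\,\big|(t-\rho)r-\rho f\gamma\big|^2\\
&\le\theta\rho^2|u|^2+(t-\rho)^2|r|^2+\frac{\rho^2|f\gamma|^2}{B-1}.
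\end{align*}
On the other hand, $|v|^2=\rho^2|u|^2+t^2|r|^2$. Insert both into \eqref{poincare} and move the terms in $u$ and $r$, which are integrable, to the left. Since $t^2-(t-\rho)^2\ge t\rho$, this gives \eqref{est}.
\end{proof}

\section{Proof of Theorem \ref{main}}

We shall apply Proposition \ref{key} with $\rho$ essentially equal to $1/\tau$, and let $t\to\infty$.

\medskip

\noi{\bf The weights.}
Put
\[
\sigma=\log\tau,\qquad\chi=\phi+\sigma,\qquad\theta=\frac{A}{\tau+A},
\]
with $\theta=1$ where $A=\infty$. Since $-\chi''=(\sigma')^2-(\tau\phi''+\tau'')/\tau$, Definition \ref{triple} gives
\begin{equation}\label{ode}
\chi'=q(B-1)\ge0,\qquad\chi''\le0,\qquad(\sigma')^2=-\theta\chi'' .
\end{equation}
As with $\tau$, $A$ and $B$, we regard $\sigma$ and $\theta$ as functions on $X$ by evaluating them at $\xi$. Define
\[
\Psi=\psi-(q+1)\eta-\chi(\xi),\qquad\Phi=\Psi+q\log|g|^2,\qquad d\mu=\tau^{-2}|f\gamma|^2e^{-\Phi}.
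\]
Then $e^{-\Phi}$ is a metric for $F-E$, and \eqref{goal} reads
\begin{equation}\label{goal2}
\int_X(1-\theta)\tau^{-2}|h|^2e^{-\Phi}\le\mu(X)+I,\qquad\text{where } I:=\int_X\frac{d\mu}{B-1}.
\end{equation}
Let $\Theta=-\chi''(\xi)\,\ii\di\xi\wedge\dbar\xi$ if $\tau$ is not constant, and $\Theta=0$ otherwise. By \eqref{ode}, $|\dbar\sigma|^2_\Theta\le\theta$.

\begin{lem}\label{weights}
On $X-Z$ we have $\ddb\Phi\ge\Theta+qB\,\omega_g$. Moreover, $\Psi$ is locally bounded above on $X$, outside a null set.
\end{lem}

\begin{proof}
If $B$ is constant, then so is $\tau$, by \eqref{ode}. Up to a constant, $\Psi$ equals $\psi-(1+qB)\eta+q(B-1)\log|g|^2$, and both claims follow from \eqref{curv}.

Suppose next that $B$ is variable and $\xi$ is locally bounded below on $X$. Off $Z$ the function $\xi$ is locally bounded and quasi-plurisubharmonic, and $\ddb\xi=\ddb\eta-\omega_g$. The chain rule gives
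\[
\ddb\Phi=\big(\ddb(\psi-\eta)-qB\,\ddb\eta\big)+qB\,\omega_g-\chi''(\xi)\,\ii\di\xi\wedge\dbar\xi ,
\]
which proves the first claim. By \eqref{curv}, the curvature of $\psi-(q+1)\eta$ is at least $q(B-1)\ddb\eta$, and $B-1$ is nonnegative and locally bounded. So this weight is quasi-plurisubharmonic. Since $\chi(\xi)$ is locally bounded below, the second claim follows.

In the remaining case $\Theta=0$, and we truncate. Define $\chi_N$ by $\chi_N'=\min(\chi',N)$ and $\chi_N(0)=\chi(0)$. In a trivializing chart, apply the inequality of Lemma \ref{chain} to $\chi_N$ and $w=1+\eta-\log(|g|^2+\delta)$. Let $\delta\to0$ and then $N\to\infty$, using dominated convergence for the terms $\chi_N(w)$ and $\chi_N'(w)\ddb\eta$, and Fatou's lemma for the remaining term. We obtain
\[
\ddb\chi(\xi)\le\chi'(\xi)\big(\ddb\eta-1_{X-Z}\,\omega_g\big).
\]
Hence $\ddb\Psi\ge q(B-1)1_{X-Z}\,\omega_g\ge0$ on $X$, which gives both claims.
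\end{proof}

\noi{\bf The choice of $\rho$.}
We may assume $f\not\equiv0$, so that $B>1$ almost everywhere. The natural choice $\rho=1/\tau$ needs a small adjustment, because $1-\theta$ may be too small for the solution to extend across $Z$. Choose $\ve\in[0,1]$ with
\begin{equation}\label{eps}
(e^{2\pi\ve}-1)I\le\int_X\theta\,d\mu ,
\end{equation}
taking $\ve>0$ unless $\theta=0$ almost everywhere. Set
\[
\rho=\tau^{-1}e^{\ve(\pi/2+\arctan\sigma)},\qquad
\theta_\ve=\Big(1-\frac{\ve}{1+\sigma^2}\Big)\theta,\qquad
W=(1-\theta_\ve)\rho^2e^{-\Phi}.
\]
Then
\[
\tau^{-1}\le\rho\le e^{\pi\ve}\tau^{-1},\qquad|\dbar\rho|^2_\Theta\le\theta_\ve\rho^2,\qquad W\ge(1-\theta)\tau^{-2}e^{-\Phi}.
\]

We claim that near each point of $X$ the weight $W$ is almost everywhere bounded below by a positive constant. For constant $\tau$ this follows from Lemma \ref{weights}. Otherwise $\xi\ge1$, and \eqref{ode} with the Cauchy--Schwarz inequality gives $|\sigma(x)-\sigma(1)|^2\le(x-1)\chi'(1)$. Locally, and with positive constants $c$, we have $1-\theta_\ve\ge c/(1+\sigma^2)$ and $e^{-\Phi}\ge c|g|^{-2q}$. Also $|g|^{-2q}\ge ce^{q\xi}$, because $\eta$ is locally bounded above. Thus $W\ge c\,e^{q\xi-2\sigma}/(1+\sigma^2)$ with $\sigma=O(\sqrt\xi)$, and the claim follows.

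\begin{proof}[Conclusion of the proof of Theorem \ref{main}]
We may assume $g^1\not\equiv0$. The manifold $Y=X-(V\cup\{g^1=0\})$ is Stein, being the complement of a hypersurface in a Stein manifold. Exhaust it by Stein open sets $\Omega_k\Subset Y$. On $\Omega_k$ either $\tau$ is constant, or $\xi$ is bounded and lies in $W^{1,2}_\loc$. So $\rho\in W^{1,2}_\loc$, both $\rho$ and $1/\rho$ are bounded, and $f\gamma\in L^2(\Omega_k,e^{-\Phi})$.

Proposition \ref{key}, applied with $\theta_\ve$ and $t=k\sup_{\Omega_k}\rho$, yields holomorphic tuples $h^{(k)}=f\gamma+u_k+r_k$ on $\Omega_k$ with
\[
\int_{\Omega_k}\big(|u_k|^2+k|r_k|^2\big)W\le e^{2\pi\ve}I .
\]
Since $W$ is locally bounded below, a subsequence converges locally uniformly on $Y$ to a holomorphic tuple $h$, and $r_k\to0$ in $L^2_\loc$. Therefore $g\cdot h=f$, and so $|h|^2=|f\gamma|^2+|h-f\gamma|^2$. By Fatou's lemma,
\[
\int_Y|h-f\gamma|^2W\le e^{2\pi\ve}I .
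\]
As $\int_Y|f\gamma|^2W\le e^{2\pi\ve}\mu(X)<\infty$, the tuple $h$ is locally square integrable on $X$. It therefore extends holomorphically across the subvariety $X-Y$. Finally, by \eqref{eps},
\[
\int_X(1-\theta)\tau^{-2}|h|^2e^{-\Phi}\le\int_X(1-\theta)\,d\mu+e^{2\pi\ve}I\le\mu(X)+I .
\]
This is \eqref{goal2}.
\end{proof}

\begin{rmk}
Since $\ve$ may be taken arbitrarily small, the last display gives slightly more. For any $\delta>0$, the factor $\frac{B}{\tau(B-1)}=\frac1\tau+\frac1{\tau(B-1)}$ in \eqref{goal} can be replaced by $\frac1{\tau+A}+\frac{1+\delta}{\tau(B-1)}$. Apart from $\delta$, this is the form of Takakura's sharp estimate \cite{t}.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{a} R. Albesiano, \emph{A degeneration approach to Skoda's division theorem}, arXiv:2212.07298.

\bibitem{bc} B. Berndtsson and P. Charpentier, \emph{A Sobolev mapping property of the Bergman kernel}, Math. Z. \textbf{235} (2000), 1--10.

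\bibitem{c11} B.-Y. Chen, \emph{A simple proof of the Ohsawa--Takegoshi extension theorem}, arXiv:1105.2430.

\bibitem{c26} B.-Y. Chen, \emph{The weight-lowering technique and the Ohsawa--Takegoshi extension theorem}, arXiv:2612.27301.

\bibitem{d} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\dbar$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982), 457--511.

\bibitem{h} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\dbar$ operator}, Acta Math. \textbf{113} (1965), 89--152.

\bibitem{je} J. Jeong, \emph{Skoda division theorem on compact K\"ahler manifolds for line bundles with singular hermitian metrics}, arXiv:2607.29669.

\bibitem{ji} Q. Ji, \emph{Division theorems for the Koszul complex}, arXiv:1105.4474.

\bibitem{lz} Z. Liu and X. Zhang, \emph{Skoda's $L^2$ division theorem for $L^2$-optimal pairs}, arXiv:2411.15670.

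\bibitem{o} T. Ohsawa, \emph{A precise $L^2$ division theorem}, in Complex Geometry (G\"ottingen, 2000), Springer, 2002, 185--191.

\bibitem{siu} Y.-T. Siu, \emph{Skoda's ideal generation from vanishing theorem for semipositive Nakano curvature and Cauchy--Schwarz inequality for tensors}, arXiv:1701.02404.

\bibitem{s72} H. Skoda, \emph{Application des techniques $L^2$ \`a la th\'eorie des id\'eaux d'une alg\`ebre de fonctions holomorphes avec poids}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{5} (1972), 545--579.

\bibitem{s78} H. Skoda, \emph{Morphismes surjectifs de fibr\'es vectoriels semi-positifs}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 577--611.

\bibitem{t} M. Takakura, \emph{On the sharp $L^2$-estimates of Skoda division theorem}, arXiv:2505.05938.

\bibitem{v} D. Varolin, \emph{Division theorems and twisted complexes}, arXiv:math/0607327 (2006); published in Math. Z. \textbf{259} (2008), 1--20. Our comments refer to the preprint.

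\end{thebibliography}

\end{document}
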